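\documentclass[12pt]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\begin{frontmatter}
\title{What remains of the normal graph conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is normal if its vertices can be covered by a family of cliques, and also by a family of independent sets, so that each of the cliques meets each of the independent sets. De Simone and K\"orner proposed an analogue of the Strong Perfect Graph Theorem for the graphs all of whose induced subgraphs are normal, and Harutyunyan, Pastor and Thomass\'e disproved it. We show that no efficiently verifiable characterization can replace it unless $\mathrm{NP}=\mathrm{coNP}$: recognizing these graphs is $\Pi_2^p$-complete, even for bounded degree and arbitrarily large girth. On the other hand, a local form of the conjecture is true. An $n$-vertex graph is normal whenever its balls of radius $105\log^4 n$ are perfect, and this is best possible up to the power of the logarithm. A constant radius suffices for graphs of bounded degree and for graphs excluding a fixed minor.
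\end{abstract}

\begin{keyword}
normal graphs \sep perfect graphs \sep polynomial hierarchy \sep probabilistic method
\end{keyword}
\end{frontmatter}

\section{Introduction}

Normal graphs are an information-theoretic relaxation of perfect graphs. Recall that $G$ is \emph{perfect} when the chromatic number and the clique number agree on all its induced subgraphs. Perfection is not preserved by the co-normal product, which is the product that defines Shannon capacity \cite{KL}. K\"orner \cite{K} found a weaker property which is preserved, and which all perfect graphs have.

\begin{definition}
A graph $G$ is normal if it has a family $\mathbb C$ of cliques and a family $\mathbb S$ of independent sets such that each family covers $V(G)$ and every member of $\mathbb C$ meets every member of $\mathbb S$. It is strongly normal if all its induced subgraphs are normal.
\end{definition}

The two notions also appear side by side in the theory of graph entropy. The identity
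\[
H(G,P)+H(\overline G,P)=H(P)
\]
holds for all distributions $P$ on $V(G)$ exactly when $G$ is perfect \cite{CKLMS}. It holds for some everywhere positive $P$ exactly when $G$ is normal \cite{KL,KM}.

By the Strong Perfect Graph Theorem \cite{SPGT}, a graph is perfect if and only if it has no odd hole and no odd antihole, and this can be tested in polynomial time \cite{CCLSV}. Odd holes and antiholes of length at least $9$ are normal. De Simone and K\"orner suggested that the three shorter ones are the only obstructions to normality.

\begin{conjecture}[The Normal Graph Conjecture \cite{DK}]\label{conj}
The strongly normal graphs are the graphs having none of $C_5$, $C_7$, $\overline{C_7}$ as an induced subgraph.
\end{conjecture}

There were positive results for circulants \cite{W} and for line graphs of cubic graphs \cite{P}. Changiz Rezaei, Hosseini and Mohar \cite{CHM} proved that a $C_4$-free graph of maximum degree $\Delta\ge3$ and odd girth at least $16\Delta-19$ is normal. However, Harutyunyan, Pastor and Thomass\'e \cite{HPT} refuted Conjecture~\ref{conj} with a random graph of large girth.

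Two questions remain. Is there some other description of the strongly normal graphs, with a longer list of obstructions? And is it still true, in some sense, that a graph with no imperfection at short range is normal? We answer both. The answer to the first is negative.

\begin{theorem}\label{thm:main}
For every $g$ there is $\Delta$ such that deciding whether a graph of girth at least $g$ and maximum degree at most $\Delta$ is strongly normal is $\Pi_2^p$-complete.
\end{theorem}

Hardness at the second level excludes both of the usual kinds of structure theorem: a construction of all the graphs in the class, and a list of all the obstructions.

\begin{corollary}\label{cor:main}
Assume $\mathrm{NP}\neq\mathrm{coNP}$. Then the class of strongly normal graphs is not in $\mathrm{NP}$, and it cannot be defined by a family of forbidden induced subgraphs which is in $\mathrm{NP}$. In particular, the family of minimal non-normal graphs is not in $\mathrm{NP}$.
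\end{corollary}

Indeed, in either case a $\Pi_2^p$-complete problem or its complement would be in NP. By comparison, the minimal imperfect graphs form an infinite family which is trivial to recognize.

The answer to the second question is positive. Let $B(v,R)$ be the set of vertices at distance at most $R$ from $v$. Say that $G$ is \emph{$R$-locally perfect} if every ball $B(v,R)$ induces a perfect graph. Logarithms are in base $2$.

\begin{theorem}\label{thm:local}
An $R$-locally perfect graph $G$ is strongly normal in each of the following cases.
\begin{itemize}
\item[(a)] $G$ has $n$ vertices and $R\ge105\log^4 n$.
\item[(b)] $G$ has maximum degree at most $\Delta$ and $R$ is large enough in terms of $\Delta$.
\item[(c)] $G$ has no $H$-minor and $R$ is large enough in terms of $H$.
\end{itemize}
\end{theorem}

The exponent $4$ in (a) cannot be replaced by any number below $1/2$, see Proposition~\ref{prop:lower}. Unlike the arguments of \cite{CHM,HPT}, the proof of Theorem~\ref{thm:local} allows cliques of any size. In particular, for each maximum degree the Normal Graph Conjecture becomes a correct sufficient condition once $7$ is replaced by a larger constant.

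\begin{corollary}\label{cor:local}
\begin{itemize}
\item[(i)] For every $\Delta$ there is $L$ such that every graph of maximum degree at most $\Delta$ with no odd hole or odd antihole of length at most $L$ is normal.
\item[(ii)] For every $H$, the $H$-minor-free graphs of sufficiently large odd girth are normal. In particular, this holds for planar graphs.
\end{itemize}
\end{corollary}

For (i), balls of radius $R$ have bounded size, so the Strong Perfect Graph Theorem applies to them. For (ii), these balls are bipartite when the odd girth exceeds $2R+1$.

The tools that we quote are listed in the next subsection. Section~2 studies normality in graphs assembled from odd cycles. Section~3 derives Theorem~\ref{thm:main} from a lemma on random lifts, whose proof occupies Section~4. Section~5 proves Theorem~\ref{thm:local} and can be read independently of Sections 2--4.

\subsection{Tools}

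The first tool is a standard consequence of Azuma's inequality.

\begin{theorem}[see \cite{McD}]\label{azuma}
Let $X$ be a function of $k$ independent uniformly random bijections between $n$-element sets. Suppose that swapping two values of one bijection changes $X$ by at most $2$. Then $\PP[X\le \EE[X]-t]\le e^{-t^2/(8kn)}$ for all $t>0$.
\end{theorem}

\begin{theorem}[Stockmeyer \cite{St}, Wrathall \cite{Wr}]\label{qsat}
It is $\Pi_2^p$-complete to decide the truth of $\forall x_1\dots\forall x_s\,\exists y_1\dots\exists y_t\,\varphi$, where $\varphi$ is a conjunction of clauses with at most three literals each.
\end{theorem}

\begin{theorem}[Lov\'asz, Fulkerson, Chv\'atal, see \cite{Ch}]\label{stab}
Let $G$ be perfect, and let $a:V(G)\to[0,1]$ have sum at most $1$ on every clique. Then $a$ is a convex combination of indicator vectors of independent sets.
\end{theorem}

An \emph{$(r,D)$-coloring} of $G$ is a coloring of $V(G)$ in which each color class is a union of clusters of diameter at most $D$ that are pairwise at distance more than $r$. All distances are measured in $G$.

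\begin{theorem}[Bonamy et al.\ \cite{B}]\label{asdim}
For all $H$ and $r$ there is $D$ such that every $H$-minor-free graph has an $(r,D)$-coloring with three colors.
\end{theorem}

\section{Properties of cycle systems}

A \emph{system} $\Sigma$ consists of a finite set $U$ of \emph{branch vertices}, a set of \emph{tuples}, and a set of \emph{conflicts}. A tuple is a sequence of at least four distinct branch vertices, and two tuples share at most one branch vertex. A conflict is an unordered pair of tuples. The \emph{incidence graph} of $\Sigma$ has the branch vertices and the tuples as its vertices. In it, each tuple is adjacent to its terms and to the tuples in conflict with it.

We define a graph $G(\Sigma)$ as follows. Start with $U$, and for each tuple $e=(v_1,\dots,v_k)$ add the odd cycle
\[
Z_e=v_1w_1v_2w_2\cdots v_{k-1}w_{k-1}v_kv_1 .
\]
Here $w_1,\dots,w_{k-1}$ are new vertices, called the \emph{links} of $e$. The link $w_2$ is the \emph{trigger} of $e$. Finally, for each conflict, join the triggers of its two tuples by an edge. Placing a cycle on each edge of an ordered hypergraph of large girth is an idea of Ne\v{s}et\v{r}il and R\"odl \cite{NR}, who used it for Hasse diagrams.

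\begin{lemma}\label{lem:cycles}
If the incidence graph has girth more than $3\ell$, then every cycle of $G(\Sigma)$ of length at most $\ell$ is one of the cycles $Z_e$.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle. Consider the branch vertices of $C$, and the tuples $e$ such that $C$ contains a link or an edge of $Z_e$. These are at most $3\ell$ vertices of the incidence graph, so they induce a forest. Follow $C$ and record each passage from one tuple to another, through a branch vertex or along a conflict. This gives a closed walk in the forest which repeats no edge. The walk is therefore trivial, and $C$ stays inside a single $Z_e$.
\end{proof}

Let $G'$ be an induced subgraph of $G(\Sigma)$. A link of $G'$ is \emph{free} if its neighbors in $G'$ are exactly its two branch vertices. A tuple $e$ is \emph{active} in $G'$ if $G'$ contains $Z_e$ and all links of $e$ are free. The next two lemmas show that the normality of $G'$ is governed by the way its active tuples can be ordered. The first rests on the same forcing as the out-section lemma of \cite{HPT}.

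\begin{lemma}\label{lem:necessary}
If $G'$ is normal, then $U$ has a linear order in which no active tuple is increasing.
\end{lemma}

\begin{proof}
Let $\mathbb C,\mathbb S$ witness normality. For $v\in U$ let $\mathbb S_v$ be the set of members of $\mathbb S$ containing $v$. Order $U$ by increasing $|\mathbb S_v|$, breaking ties arbitrarily.

Let $w$ be a free link with neighbors $u,u'$. These are not adjacent, so by symmetry we may assume that some member of $\mathbb C$ is contained in $\{w,u\}$. A member of $\mathbb S$ containing $u'$ avoids $w$, and therefore contains $u$. Thus $\mathbb S_u$ and $\mathbb S_{u'}$ are comparable under inclusion.

If an active tuple $(v_1,\dots,v_k)$ were increasing, we would get $\emptyset\ne\mathbb S_{v_1}\subseteq\dots\subseteq\mathbb S_{v_k}$. This is impossible because $v_1v_k$ is an edge.
\end{proof}

For a real function $h$, call a sequence \emph{$(h,t)$-simple} if it can be cut into at most $t$ blocks of consecutive terms, on each of which $h$ is non-increasing or non-decreasing. This property passes to subsequences.

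The following is an approximate converse of Lemma~\ref{lem:necessary}. As in \cite{DK,CHM}, the proof chooses an edge cover and controls its alternating paths.

\begin{lemma}\label{lem:sufficient}
Let $K\ge1$ and $\Delta\ge2$. Suppose that $G(\Sigma)$ has maximum degree at most $\Delta$, and that each of its cycles of length at most $4(2K+2)\Delta^6$ is some $Z_e$. Let $G'$ be an induced subgraph. If there is $h:U\to\{1,\dots,K\}$ such that no active tuple is $(h,6)$-simple, then $G'$ is normal.
\end{lemma}

\begin{proof}
We may assume that $G'$ has no isolated vertex, since such a vertex can be added to all the independent sets and used as a clique by itself.

\medskip
\emph{An ordered independent set.} Let $Q$ be the graph whose vertices are the branch vertices adjacent to free links, with one edge for each free link, joining its two neighbors. Take a maximal induced matching $M$ in $Q$, and let $\lambda(v)$ be the distance in $Q$ from $v$ to $V(M)$. Every edge of $Q$ has an end in $V(M)$ or adjacent to $V(M)$. Hence $\lambda$ takes values in $\{0,1,2\}$.

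We choose a free link $w(v)$ for each $v\in V(Q)$. If $\lambda(v)=0$, it is the link corresponding to the edge of $M$ at $v$, and it gets label $0$. Otherwise it is a link joining $v$ to a vertex $v'$ with $\lambda(v')=\lambda(v)-1$, and it gets label $(\lambda(v)-1)K+h(v)$. Call these links \emph{early}. They are pairwise non-adjacent. Extend them to a maximal independent set $I$ of $G'$, and give label $2K+1$ to the other vertices of $I$. Note that $I\cap V(Q)=\emptyset$.

Color $G'$ greedily with $\Delta^5$ colors so that distinct vertices at distance at most $4$ have different colors. Order $I$ by label, then by color, and then arbitrarily.

\medskip
\emph{The cliques.} For $u\notin I$, let $p(u)$ be the first neighbor of $u$ in $I$. For $v\in V(Q)$ we have $p(v)=w(v)$, since any other early link at $v$ is $w(v')$ for some $v'$ with $\lambda(v')>\lambda(v)$. For $c\in I$, let $q(c)$ be a neighbor $u$ of $c$ for which $p(u)$ is as late as possible. The edges $up(u)$ and $cq(c)$ cover $G'$, and we let $\mathbb C$ be the set of these edges. Each of them has exactly one end in $I$. From the definitions,
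\begin{equation}\label{eq:mono}
\text{if $c\in I$ is adjacent to $u$ and $cu'\in\mathbb C$, then $p(u)\le p(u')$.}
\end{equation}

\emph{The independent sets.} The set $I$ meets every member of $\mathbb C$. It remains to find, for each $x\notin I$, an independent set containing $x$ with the same property.

Grow a maximal tree $T$ in $G'$, rooted at $x$, by the following rules. A vertex outside $I$ may take as a child any of its neighbors in $I$. A vertex $c\in I$ may take as a child any $u$ with $cu\in\mathbb C$. Put
\[
Y=V(T)\setminus I,\qquad S=Y\cup(I\setminus V(T)).
\]
By maximality of $T$, the set $S$ meets every member of $\mathbb C$, and there is no edge between $Y$ and $I\setminus V(T)$. So it suffices to show that $Y$ is independent.

Consider the vertices of $Y$ on a path of $T$ leading away from the root. By (\ref{eq:mono}), $p$ is non-decreasing along them. Two consecutive values of $p$ are at distance at most $4$, so they are equal or have different colors. Thus $p$ takes at most $(2K+2)\Delta^5$ values on the path, each at most $\Delta$ times. Every vertex of $Y$ therefore has depth less than $2(2K+2)\Delta^6$.

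Suppose that two vertices of $Y$ are adjacent. With the path between them in $T$, this edge forms a cycle, which by hypothesis is $Z_e$ for some $e=(v_1,\dots,v_k)$. All links of $e$ other than the trigger are free. As $k\ge4$, every $v_i$ is in $V(Q)$, and hence outside $I$. Our cycle has only one edge with no end in $I$, so this edge is $v_1v_k$. It follows that $v_1w_1\cdots w_{k-1}v_k$ is a path of $T$ and that all links of $e$ are in $I$.

We claim that $e$ is active. The trigger $w_2$ is an inner vertex of this path, so it has a child on it. Hence $w_2v_i\in\mathbb C$ for some $i$. Suppose that $w_2$ is not free. Then it is not early, so $w_2\ne p(v_i)$. It also has a neighbor $w'$ in $G'$ which is a trigger. No early link is adjacent to $w'$, so $p(w')$ is later than $p(v_i)$, and $q(w_2)\ne v_i$. This contradicts $w_2v_i\in\mathbb C$ and proves the claim.

Finally, cut the path at its vertex closest to the root. This cuts $e$ into at most two blocks on which $p$ is monotone. Cut each block into at most three according to the value of $\lambda$. On a block with $\lambda\in\{1,2\}$, the function $h$ is monotone by the choice of labels. A block with $\lambda=0$ has at most two terms, because $M$ is an induced matching. So $e$ is $(h,6)$-simple, a contradiction.
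\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We will encode a truth value by an ordering of $[N]=\{1,\dots,N\}$. Fix $N=\max\{500,g\}$.

\begin{claim}\label{claim:perms}
There are bijections $\pi_0,\pi_1:[N]\to[N]$ such that no ordering of $[N]$ is both $(\pi_0,12)$-simple and $(\pi_1,12)$-simple.
\end{claim}

\begin{proof}
A $(\pi,12)$-simple ordering is determined by the block of each element and the direction of each block. So there are at most $2^{12}12^N$ of them. By symmetry, each ordering is $(\pi,12)$-simple for at most $2^{12}12^N$ bijections $\pi$. Given $\pi_0$, the number of unsuitable $\pi_1$ is thus at most $2^{24}144^N<(N/e)^N\le N!$.
\end{proof}

The \emph{value} of an ordering of $[N]$ is $1$ if it is $(\pi_1,12)$-simple, and $0$ otherwise. For $b\in\{0,1\}$, every $(\pi_b,12)$-simple ordering then has value $b$.

Our reduction copies pieces of a single fixed system. Take $37$ Boolean variables. The \emph{constraints} are all the clauses on one, two or three distinct variables, together with two further unit clauses $(z)$ and $(\neg z)$ for each variable $z$. These last two are called the \emph{switches} of $z$, and are regarded as different from the ordinary unit clauses.

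Give each variable $z$ its own disjoint sets $V_{z,1},\dots,V_{z,N}$ of $n$ branch vertices each, called \emph{fibers}. Consider a constraint on $j$ variables. An ordering of their $jN$ fibers induces an ordering of $[N]$, and hence a value, for each of these variables. We call it a \emph{pattern} of the constraint if these values falsify the constraint.

A \emph{template} is a system on these branch vertices of the following form. Each tuple belongs to one pattern of one constraint, and consists of one vertex from each fiber of the pattern, in the order of the pattern. Each conflict joins tuples belonging to the two opposite switches of a variable. Here is the key lemma.

\begin{lemma}\label{lem:template}
There are $\Delta\ge2$ and $\delta>0$, depending only on $N$, such that for every $\ell$ there are a multiple $n$ of $3N^2$ and a template $\Sigma_0$ with the following properties.
\begin{itemize}
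\item[(a)] For every pattern of a constraint, and every choice of subsets of its fibers of size at least $n/(3N^2)$ each, some tuple of that pattern has all its terms in these subsets.
\item[(b)] Any $s\le\delta n$ tuples of one switch together contain at least $13s$ branch vertices.
\item[(c)] Any two sets of at least $\delta n$ tuples, taken from the two switches of a variable, have a conflict between them.
\item[(d)] The incidence graph has girth more than $3\ell$, and $G(\Sigma_0)$ has maximum degree at most $\Delta$.
\end{itemize}
\end{lemma}

Its proof is given in the next section. We also need a simple fact.

\begin{claim}\label{claim:split}
Let $A_1,\dots,A_k$ be disjoint subsets of a linearly ordered set, each of size at least $kt$. There are sets $A_i'\subseteq A_i$ of size $t$ such that, of any two of them, one entirely precedes the other.
\end{claim}

\begin{proof}
Take the shortest initial segment containing $t$ elements of some $A_i$, and let these form $A_i'$. Every other set has at least $(k-1)t$ elements after this segment, and we continue by induction.
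\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normality is in NP, since one clique and one independent set per vertex suffice. Hence strong normality is in $\Pi_2^p$.

For hardness, take $\Delta,\delta$ from Lemma~\ref{lem:template}, put $K=2N$ and $\ell=4(2K+2)\Delta^6$, and fix a template $\Sigma_0$ for this $\ell$. It depends only on $g$.

Consider a formula as in Theorem~\ref{qsat}. For each variable $z$, replace its occurrences by new existential variables $z_1,\dots,z_t$, and add clauses expressing $z\Rightarrow z_1\Rightarrow\dots\Rightarrow z_t\Rightarrow z$. We may thus assume that each variable is in at most three clauses, and that no clause repeats a variable. Call two variables adjacent if they share a clause. Each variable has at most $36$ others within distance two. So we can greedily map the variables to the $37$ template variables in such a way that distinct variables within distance two have distinct images. Each clause then maps to an ordinary clause of the template, and distinct clauses with a common variable have distinct images.

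Build a system $\Sigma$ as follows. Each variable receives its own copy of the fibers of its image. Each clause receives a copy of the tuples of its image, placed on the fibers of its variables. Each \emph{universal} variable also receives a copy of the tuples of the two switches of its image, with the conflicts between them. Let $G=G(\Sigma)$. It is computed in deterministic polynomial time.

The natural homomorphism from the incidence graph of $\Sigma$ to that of $\Sigma_0$ is injective on every neighborhood. It therefore sends cycles to non-backtracking closed walks, and $\Sigma$ also satisfies (d). By Lemma~\ref{lem:cycles}, the only cycles of $G$ of length at most $\ell$ are the $Z_e$. These have length at least $2N-1$, so $G$ has girth at least $g$. The next two claims finish the proof.

\begin{claim}
If the formula is false, then $G$ is not strongly normal.
\end{claim}

\begin{proof}
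Choose an assignment of the universal variables which has no satisfying extension. For each universal variable, delete the triggers of the switch that this assignment falsifies. In the resulting graph $G'$, all tuples of the clauses and of the remaining switches are active.

Take any linear order on the branch vertices. For each variable $z$, apply Claim~\ref{claim:split} to its fibers with $t=n/N$. This gives sets $A_{z,i}\subseteq V_{z,i}$ whose relative order defines a value for $z$. These values falsify a remaining switch if they differ from the chosen assignment on a universal variable. Otherwise they falsify a clause.

In both cases, apply Claim~\ref{claim:split} with $t=n/(3N^2)$ to the at most $3N$ sets $A_{z,i}$ of the falsified constraint. The resulting order of fibers extends the order already found for each variable, so it is a pattern. By (a), some tuple of this pattern is increasing, and this tuple is active. As the order was arbitrary, Lemma~\ref{lem:necessary} shows that $G'$ is not normal.
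\end{proof}

\begin{claim}
If the formula is true, then $G$ is strongly normal.
\end{claim}

\begin{proof}
Let $G'$ be any induced subgraph of $G$. Two active tuples are never in conflict. By (c), each universal variable has a switch with fewer than $\delta n$ active tuples. Choose one such switch, call it \emph{small}, and give the variable the value satisfying its other switch. Extend this to an assignment $b$ satisfying all clauses.

By (b) and Hall's theorem, we can select $13$ terms in each active tuple of a small switch, with no branch vertex selected twice. Here we use that different small switches have disjoint fibers. Choose $\beta:U\to\{0,1\}$ which alternates along the selected terms of each of these tuples. Define
\[
h(v)=N\beta(v)+\pi_{b(z)}(i)\qquad\text{for }v\in V_{z,i}.
\]

Suppose that an active tuple $e$ is $(h,6)$-simple. Since $\beta$ is monotone wherever $h$ is, we can cut $e$ into at most $12$ blocks on which $\beta$ is constant and $h$ is monotone. In particular, $\beta$ changes at most $11$ times along $e$, so $e$ does not belong to a small switch. Hence $b$ satisfies the constraint of $e$.

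On the other hand, for each variable $z$ of this constraint, the ordering that $e$ induces on the fibers of $z$ is $(\pi_{b(z)},12)$-simple, and so has value $b(z)$. By the definition of a pattern, $b$ falsifies the constraint. This contradiction shows that no active tuple is $(h,6)$-simple. By Lemma~\ref{lem:sufficient}, $G'$ is normal.
\end{proof}

Thus $G$ is strongly normal if and only if the formula is true.
\end{proof}

\section{Proof of Lemma \ref{lem:template}}

We use a random lift and delete its short cycles. This is the usual way to make constraint problems sparse, see \cite{NR,FV}. All asymptotics are for $n\to\infty$ through multiples of $3N^2$, with $N$ and $\ell$ fixed.

\begin{proof}[Proof of Lemma \ref{lem:template}]
Given a pattern with fibers $F_1,\dots,F_k$ in this order, a \emph{batch} consists of the $n$ tuples $(f_1(j),\dots,f_k(j))$, $j\in[n]$, where the $f_i:[n]\to F_i$ are independent uniformly random bijections. Take $d$ independent batches for every pattern of every constraint. A switch then has at most $m=d\cdot N!$ batches. Put $\delta=1/(20m)$. Between each batch of a switch and each batch of the opposite switch, place $d'$ independent uniformly random perfect matchings of conflicts. The integers $d$ and $d'$ are chosen below and depend only on $N$.

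\medskip
(a) Let $\gamma=(3N^2)^{-3N}$, and fix a pattern and subsets as in (a). In one batch, the expected number of tuples inside these subsets is at least $\gamma n$. By Theorem~\ref{azuma}, the number is below $\gamma n/2$ with probability at most $e^{-cn}$, where $c=\gamma^2/(96N)$. Take $d>3N/c$. There are at most $2^{3Nn}$ choices of subsets for each pattern, and $2^{3Nn}e^{-cdn}=o(1)$. So with probability $1-o(1)$, every choice contains at least $\gamma n/2$ tuples of its pattern.

\medskip
(b) Fix $s$ tuples of a switch, where $1\le s\le\delta n$. Call a fiber \emph{crowded} if these tuples use at most $s/2$ of its vertices. This has probability at most
\[
\binom{n}{\lfloor s/2\rfloor}\Big(\frac{s}{2n}\Big)^{s}\le\Big(\frac{2en}{s}\Big)^{s/2}\Big(\frac{s}{2n}\Big)^{s}=\Big(\frac{es}{2n}\Big)^{s/2},
\]
independently for different fibers. The probability that some set of at most $\delta n$ tuples of the switch has four crowded fibers is therefore at most
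\[
\sum_{1\le s\le\delta n}\binom{mn}{s}N^4\Big(\frac{es}{2n}\Big)^{2s}\le N^4\sum_{1\le s\le\delta n}\Big(\frac{e^3ms}{4n}\Big)^{s}.
\]
The $s$-th term of the last sum is at most $3^{-s}$ and tends to $0$ for fixed $s$, so the sum is $o(1)$. A set with at most three crowded fibers uses at least $(N-3)s/2\ge13s$ branch vertices.

\medskip
(c) A set of at least $\delta n$ tuples of a switch has at least $\delta n/m$ of them in a single batch. Fix two batches of opposite switches, and a subset of at least this size in each. A random perfect matching has on average at least $(\delta/m)^2n$ edges between the subsets. By Theorem~\ref{azuma}, it has none with probability at most $e^{-c'n}$, where $c'=(\delta/m)^4/8$. Take $d'>2/c'$. Since $4^ne^{-c'd'n}=o(1)$, property (c) holds with probability $1-o(1)$.

\medskip
(d) A branch vertex is in at most one tuple of each batch, and a tuple is in at most $md'$ conflicts. This gives a degree bound $\Delta$ depending only on $N$.

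The incidence graph, which may still have parallel edges, has its vertices divided into boundedly many fibers and batches, each of size $n$. Its edges form boundedly many independent random perfect matchings between these sets. For $2\le j\le3\ell$, there are $O(n^j)$ ways to specify the vertices of a $j$-cycle and the matchings containing its edges. Each such cycle is present with probability at most $(n-j)^{-j}$. By Markov's inequality, with probability $1-o(1)$ there are at most $\sqrt n$ cycles of length at most $3\ell$.

\medskip
Fix a large $n$ and an outcome with all these properties. Delete one tuple, with its conflicts, from each cycle of length at most $3\ell$. We may assume $\ell\ge2$, so what remains is a system, and it satisfies (d). Property (a) survives because $\gamma n/2>\sqrt n$. Properties (b) and (c) are unaffected by deleting tuples.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

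A standard way to see that a perfect graph is normal is to choose positive weights for which all cliques have weight at most $1$ and the cliques of weight exactly $1$ cover the graph, and then apply Theorem~\ref{stab}. We compute such weights by a local rule. We then change them so that they become integral outside one ball, while every clique of weight $1$ keeps that weight. Only this ball has to be perfect.

An \emph{$r$-chain} in a linear order on $V(G)$ is an increasing sequence in which consecutive terms are at distance at most $r$. Let $\rho(r)$ be the least integer such that, in some linear order, the two ends of every $r$-chain are at distance at most $\rho(r)$. The following bounds are standard in distributed computing, where they serve to make greedy algorithms local. Part (a) is the ball-growing argument of \cite{AP,LS}.

\begin{lemma}\label{lem:reach}
Let $r\ge1$ be an integer.
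\begin{itemize}
\item[(a)] If $G$ has $n\ge2$ vertices, then $\rho(r)\le6r\log^2n$.
\item[(b)] If $G$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then $\rho(r)\le r\Delta^{r+1}$.
\item[(c)] If $G$ has no $H$-minor, then $\rho(r)$ is bounded in terms of $H$ and $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Given an $(r,D)$-coloring with $k$ colors, order the vertices by color. An $r$-chain visits at most one cluster of each color, so $\rho(r)\le k(D+r)$. Now (c) follows from Theorem~\ref{asdim}, and (b) from a greedy coloring with $D=0$.

For (a), we construct the color classes one at a time. To construct one, let $W$ initially be the set of uncolored vertices. Pick $v\in W$ and the least $j\ge0$ such that
\[
|B(v,(j+1)r)\cap W|\le2\,|B(v,jr)\cap W|.
\]
Then $j\le\log n$. Make $B(v,jr)\cap W$ a cluster, remove $B(v,(j+1)r)$ from $W$, and repeat until $W$ is empty. This colors at least half of the uncolored vertices. We obtain $k\le1+\log n\le2\log n$ and $D\le2r\log n$.
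\end{proof}

\begin{lemma}\label{lem:local}
Let $r=\rho(1)+1$ and $r'=\rho(2r+1)$. If $G$ is $(2r+r'+1)$-locally perfect, then $G$ is normal.
\end{lemma}

\begin{proof}
Let $V=V(G)$ and $n=|V|$. Fix a \emph{first} order attaining $\rho(1)$ and a \emph{second} order attaining $\rho(2r+1)$. For a weighting $a$, write $a(C)=\sum_{v\in C}a(v)$, and call a clique $C$ \emph{tight} if $a(C)=1$.

For $\theta\in[0,1/n]^V$, define a weighting $a^\theta$ as follows. Start with $a=\theta$. Process the vertices $v$ in the first order, each time replacing $a(v)$ by
\[
1-\max\{a(C):\ C\subseteq N(v)\text{ is a clique, possibly empty}\}.
\]
Throughout the process all cliques have weight at most $1$, and no weight decreases. Once $v$ is processed it lies in a tight clique, which stays tight. The final weighting $a^\theta$ therefore has these properties.
\begin{itemize}
\item[(i)] We have $a^\theta\ge\theta$, every clique has weight at most $1$, and the tight cliques cover $V$.
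\item[(ii)] For $\theta=0$ all weights are integers, so $a^0$ is the indicator vector of an independent set $I$.
\item[(iii)] The number $a^\theta(v)$ depends only on the restriction of $\theta$ to $B(v,r)$.
\item[(iv)] The cube $[0,1/n]^V$ is a finite union of closed polytopes, on each of which $\theta\mapsto a^\theta$ is affine.
\end{itemize}
For (iii), note that $a^\theta(v)$ is determined by $a^\theta$ on the earlier neighbors of $v$ and by $\theta$ on the later ones. By induction, it involves $\theta$ only at neighbors of vertices from which a $1$-chain leads to $v$. For (iv), the map is built from affine functions and maxima.

Write $V=\{v_1,\dots,v_n\}$ in \emph{decreasing} second order. For $0<\varepsilon\le1/n$ and $0\le t\le n$, let $\theta_t(v_i)=\varepsilon^i$ if $i\le t$, and $\theta_t(v_i)=0$ otherwise.

\begin{claim}\label{claim:truncate}
If $\varepsilon$ is small enough, every clique which is tight for $a^{\theta_n}$ is tight for $a^{\theta_t}$ for all $t$.
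\end{claim}

\begin{proof}
Let $f(\theta)=c_0+\sum_ic_i\theta(v_i)$ be affine, so that $f(\theta_t)=\sum_{i=0}^tc_i\varepsilon^i$. For small $\varepsilon$, each of these sums has the sign of its first nonzero coefficient, if it has one. Hence $f(\theta_n)\ge0$ implies $f(\theta_t)\ge0$ for all $t$.

Choose $\varepsilon$ small enough for the following finitely many functions: those defining the polytopes in (iv), and affine functions expressing $a^\theta(C)-1$ on each polytope, for each clique $C$. A polytope containing $\theta_n$ then contains every $\theta_t$. Moreover, $a^{\theta_n}(C)=1$ implies $a^{\theta_t}(C)\ge1$, and equality holds by (i).
\end{proof}

Fix such an $\varepsilon$, and let $\mathbb C$ be the family of cliques tight for $a^{\theta_n}$. It covers $V$. Given $v\in V$, we will find an independent set containing $v$ and meeting every member of $\mathbb C$.

Let $J$ be the set of last terms of those $(2r+1)$-chains in the second order which start in $B(v,r)$. Thus $B(v,r)\subseteq J\subseteq B(v,r+r')$. Let $\theta'$ equal $\theta_n$ on $J$ and $0$ elsewhere, and put $b=a^{\theta'}$. By (i) and (iii),
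\[
b(v)=a^{\theta_n}(v)>0.
\]
By (ii) and (iii), $b$ agrees with the indicator vector of $I$ outside $X=B(v,2r+r')$.

Every $C\in\mathbb C$ is tight for $b$. Indeed, the weight of $C$ depends only on the parameters in $W=\bigcup_{u\in C}B(u,r)$, a set of diameter at most $2r+1$. If a vertex of $W$ is in $J$, then so is every vertex of $W$ that follows it in the second order. Consequently $\theta'$ agrees on $W$ with some $\theta_t$, and Claim~\ref{claim:truncate} gives $b(C)=a^{\theta_t}(C)=1$.

The ball $X^+=B(v,2r+r'+1)$ induces a perfect graph. By Theorem~\ref{stab}, the restriction of $b$ to $X^+$ is a convex combination, with positive coefficients, of indicator vectors of independent sets. One of these sets, say $S_0$, contains $v$. It meets every clique in $X^+$ that is tight for $b$. It also agrees with $I$ on $X^+\setminus X$, where $b$ is integral. Let
\[
S=S_0\cup(I\setminus X).
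\]
Then $S$ agrees with $S_0$ on $X^+$ and with $I$ outside $X$. Every clique of $G$ is contained in $X^+$ or is disjoint from $X$. Applied to edges, this shows that $S$ is independent. Applied to $C\in\mathbb C$, it shows that $S$ meets $C$, since in the second case $|C\cap I|=b(C)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The hypotheses pass to induced subgraphs, so it suffices to prove normality. Parts (b) and (c) follow from Lemmas~\ref{lem:reach} and~\ref{lem:local}. For (a) we may assume $n\ge2$. Then $2r+1\le15\log^2n$ and $r'\le90\log^4n$, so $2r+r'+1\le105\log^4n$.
\end{proof}

\section{Concluding remarks}

Some power of $\log n$ is needed in Theorem~\ref{thm:local}(a). Non-normal graphs of large girth are due to \cite{HPT}. Lemma~\ref{lem:necessary}, combined with the counting argument of \cite{NR}, gives a short way to bound their size.

\begin{proposition}\label{prop:lower}
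There are $c>0$ and arbitrarily large non-normal graphs whose girth is at least $c\sqrt{\log n/\log\log n}$, where $n$ is the number of vertices.
\end{proposition}

\begin{proof}
Let $k$ be large and $u=k^{2k^2}$. Choose $m=8k^{k+1}u$ independent uniformly random tuples from $[u]^k$. For a partition of $[u]$ into equal parts $A_1,\dots,A_k$, the number of tuples in $A_1\times\dots\times A_k$ is binomial with mean $8ku$. By Chernoff's inequality, it is at most $4ku$ with probability at most $e^{-ku}$. There are at most $k^u$ such partitions. Also, the expected number of cycles of length at most $2k$ in the incidence multigraph is at most $\sum_{j=1}^k(mk^2/u)^j\le u$.

So there is an outcome with more than $4ku$ tuples for every partition and at most $4ku$ short cycles. Delete a tuple from each short cycle. This leaves a system $\Sigma$, with no conflicts, in which every linear order has an increasing tuple. By Lemmas~\ref{lem:cycles} and~\ref{lem:necessary}, $G(\Sigma)$ has girth more than $2k/3$ and is not normal. It has $2^{O(k^2\log k)}$ vertices.
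\end{proof}

We do not know the best exponent in Theorem~\ref{thm:local}(a), only that it lies between $1/2$ and $4$. We also do not know whether local perfection can be weakened there to the absence of odd holes and odd antiholes of polylogarithmic length. For triangle-free graphs the two conditions are the same. In general a ball of small radius may contain a long odd hole, and our proof does not cover that case.

\begin{thebibliography}{99}

\bibitem{AP} B. Awerbuch, D. Peleg, Sparse partitions, Proc. 31st FOCS (1990) 503--513.

\bibitem{B} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, A. Scott, Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces, J. Eur. Math. Soc. 26 (2024); arXiv:2012.02435, Theorem 1.1.

\bibitem{CHM} S. S. Changiz Rezaei, S. A. Hosseini, B. Mohar, Almost all regular graphs are normal, arXiv:1511.07591.

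\bibitem{CCLSV} M. Chudnovsky, G. Cornu\'ejols, X. Liu, P. Seymour, K. Vu\v{s}kovi\'c, Recognizing Berge graphs, Combinatorica 25 (2005) 143--186.

\bibitem{SPGT} M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas, The strong perfect graph theorem, Ann. of Math. 164 (2006) 51--229.

\bibitem{Ch} V. Chv\'atal, On certain polytopes associated with graphs, J. Combin. Theory Ser. B 18 (1975) 138--154.

\bibitem{CKLMS} I. Csisz\'ar, J. K\"orner, L. Lov\'asz, K. Marton, G. Simonyi, Entropy splitting for antiblocking corners and perfect graphs, Combinatorica 10 (1990) 27--40.

\bibitem{DK} C. De Simone, J. K\"orner, On the odd cycles of normal graphs, Discrete Appl. Math. 94 (1999) 161--169.

\bibitem{FV} T. Feder, M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction, SIAM J. Comput. 28 (1998) 57--104.

\bibitem{HPT} A. Harutyunyan, L. Pastor, S. Thomass\'e, Disproving the normal graph conjecture, J. Combin. Theory Ser. B 147 (2021); arXiv:1508.05487.

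\bibitem{K} J. K\"orner, An extension of the class of perfect graphs, Studia Sci. Math. Hungar. 8 (1973) 405--409.

\bibitem{KL} J. K\"orner, G. Longo, Two-step encoding for finite sources, IEEE Trans. Inform. Theory 19 (1973) 778--782.

\bibitem{KM} J. K\"orner, K. Marton, Graphs that split entropies, SIAM J. Discrete Math. 1 (1988) 71--79.

\bibitem{LS} N. Linial, M. Saks, Low diameter graph decompositions, Combinatorica 13 (1993) 441--454.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{NR} J. Ne\v{s}et\v{r}il, V. R\"odl, On a probabilistic graph-theoretical method, Proc. Amer. Math. Soc. 72 (1978) 417--421.

\bibitem{P} Z. Patakfalvi, Line-graphs of cubic graphs are normal, Discrete Math. 308 (2008); arXiv:math/0605568.

\bibitem{St} L. J. Stockmeyer, The polynomial-time hierarchy, Theoret. Comput. Sci. 3 (1976) 1--22.

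\bibitem{W} A. K. Wagler, The normal graph conjecture is true for circulants, ZIB-Report 04-06 (2004).

\bibitem{Wr} C. Wrathall, Complete sets and the polynomial-time hierarchy, Theoret. Comput. Sci. 3 (1976) 23--33.

\end{thebibliography}

\end{document}
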